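\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rea}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Backward iterates in the unit ball]{A short proof of the convergence of backward iterates in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostapyuk proved that for a hyperbolic or elliptic self-map of the unit ball of $\C^N$, every nonconstant backward-iteration sequence with bounded hyperbolic step converges, inside a Kor\'anyi region, to a boundary repelling fixed point. We give a short elementary proof. It rests on the triangle inequality for $|1-(Z,W)|^{1/2}$. With this inequality, one geometric series gives the limit, separates it from the Denjoy--Wolff point and produces the Kor\'anyi region, for both types of map at once. We end with two examples.
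\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{One-dimensional case}

\subsubsection{Forward iteration}
Suppose that $f:\D\to\D$ is holomorphic and is neither the identity nor an elliptic automorphism. By the Denjoy--Wolff theorem its iterates tend to a point $p\in\overline{\D}$. If $p\in\D$, the map is called {\sf elliptic}. Otherwise $f$ has an angular derivative $c\in(0,1]$ at $p$, and it is called {\sf hyperbolic} or {\sf parabolic} according as $c<1$ or $c=1$.

\subsubsection{Backward iteration}
A {\sf backward-iteration sequence} for a self-map $f$ is a sequence $\{z_n\}_{n\geq0}$ with $f(z_{n+1})=z_n$ for all $n$. It has {\sf bounded step} if the pseudo-hyperbolic distances between consecutive terms are at most some $a<1$.

\begin{theorem}[Poggi-Corradini \cite{PC}; see also Bracci \cite{Br}]\label{thm:disk}
For $f$ as above, a nonconstant backward-iteration sequence with bounded step tends to a boundary fixed point $q$ with finite angular derivative. Either $f'(q)>1$ and the approach is non-tangential, or $f$ is parabolic and $q=p$.
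\end{theorem}

This result is quoted as background and will not be used.

\subsection{Unit ball in $\C^N$}

\subsubsection{Preliminaries}
Let $(Z,W)=\sum_j Z_j\overline{W_j}$, and let $\B^N$ be the open unit ball of the associated norm. For points of the closed ball we write
\[
s(Z):=1-\|Z\|^2,\qquad \rho(Z,W):=|1-(Z,W)|^{1/2}.
\]
The pseudo-hyperbolic distance $d$ on $\B^N$ is determined by
\begin{equation}\label{dist}
1-d(Z,W)^2=\frac{s(Z)\,s(W)}{\rho(Z,W)^4}.
\end{equation}
By the Schwarz--Pick lemma, holomorphic maps between unit balls of any dimensions do not increase $d$ \cite[Theorem 8.1.4]{Ru}.

For $Z\in\B^N$ and $X$ in the \emph{closed} ball, put
\begin{equation}\label{h}
h_X(Z):=\frac{\rho(Z,X)^4}{s(Z)}\ \geq\ \frac{1-\|Z\|}{1+\|Z\|}.
\end{equation}
The inequality holds because $|1-(Z,X)|\geq1-\|Z\|$. In this notation the Schwarz--Pick lemma for a holomorphic self-map $f$ of $\B^N$ reads
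\begin{equation}\label{SP}
h_{f(W)}(f(Z))\leq\frac{s(f(W))}{s(W)}\,h_W(Z),\qquad Z,W\in\B^N.
\end{equation}
The {\sf horospheres} and {\sf Kor\'anyi regions} at $q\in\partial\B^N$ are the following subsets of $\B^N$:
\[
H(q,R)=\{Z:h_q(Z)<R\},\qquad K(q,M)=\{Z:|1-(Z,q)|<M(1-\|Z\|)\}.
\]

The classification of maps without fixed points comes from a classical theorem.

\begin{theorem}[Herv\'e \cite{He}, MacCluer \cite{Mac}; see {\cite[Chapter 2.2]{Ab}}]\label{thm:DW}
If a holomorphic self-map $f$ of $\B^N$ has no fixed point, its iterates tend to a point $p\in\partial\B^N$, the Denjoy--Wolff point of $f$. Moreover,
\begin{equation}\label{wolff}
h_p\circ f\leq c\,h_p,\qquad\text{where}\quad c:=\liminf_{Z\to p}\frac{1-\|f(Z)\|}{1-\|Z\|}\in(0,1].
\end{equation}
\end{theorem}

Such a map is {\sf hyperbolic} if $c<1$. For maps with a fixed point we use the terminology of \cite{Os}.

\begin{definition}
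A holomorphic self-map of $\B^N$ is {\sf elliptic} if, after conjugation by an automorphism, it fixes $0$ and is not {\sf unitary on any slice}. The latter means that there are no unit vectors $\zeta,\eta$ with $f(z\zeta)=z\eta$ for all $z\in\D$. The Denjoy--Wolff point $p$ is then the unique fixed point. In coordinates where $p=0$, we set
\begin{equation}\label{cell}
c:=\limsup_{\|Z\|\to1}\frac{1-\|Z\|}{1-\|f(Z)\|}.
\end{equation}
\end{definition}

\begin{definition}
We say that {\sf Julia's lemma holds} at $q\in\partial\B^N$ if there is a finite $\alpha$ with $f(H(q,R))\subseteq H(q,\alpha R)$ for all $R>0$, or equivalently
\begin{equation}\label{julia}
h_q\circ f\leq\alpha\,h_q.
\end{equation}
The least such $\alpha$ is the {\sf multiplier} at $q$. When it exceeds $1$, the point $q$ is a {\sf boundary repelling fixed point}.
\end{definition}

\subsubsection{Main result}
Our purpose is to give a new proof of the following extension of Theorem \ref{thm:disk} to the ball.

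\begin{theorem}[Ostapyuk {\cite[Theorem 1.8]{Os}}]\label{thm:main}
Suppose that $f:\B^N\to\B^N$ is hyperbolic or elliptic, with Denjoy--Wolff point $p$, and let $c$ be given by \eqref{wolff} or \eqref{cell} respectively. Then $c<1$, and every nonconstant backward-iteration sequence $\{Z_n\}$ with $d(Z_n,Z_{n+1})\leq a<1$ has the following properties:
\begin{enumerate}
\item it converges to a point $q\in\partial\B^N$ different from $p$;
\item it is contained in $K(q,M)$ for some $M>1$;
\item Julia's lemma holds at $q$, and the multiplier satisfies $\dfrac1c\leq\alpha\leq\dfrac{1+a}{1-a}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The word ``nonconstant'' removes only the sequence $Z_n\equiv p$ of an elliptic map, which is tacitly excluded in \cite{Os}. The number \eqref{cell} is the best value of the constant $c$ used there in the elliptic case. We will also obtain the explicit bound $c\leq(1+\|f'(0)\|)/2$ for it.
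\end{remark}

Ostapyuk proves the two cases separately. She treats hyperbolic maps in the Siegel domain, by translations and projections onto the boundary, and elliptic maps by estimating angles. In each case a first series of estimates gives convergence, and a second one, in the complex normal direction, gives the Kor\'anyi region. Abate and Raissy \cite{AR} carry this two-stage scheme over to strongly convex domains; their corrected version leaves $q\neq p$ for hyperbolic maps as a conjecture in that setting. Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK}, building on \cite{AFGG}, prove a much more general theorem for non-expanding maps of Gromov hyperbolic spaces, parabolic maps included. Their proof uses quasi-geodesics, the shadowing lemma and a theory of stable dilations.

We keep Ostapyuk's idea of dominating the steps by a geometric series, and we express it through $h_p$ as Abate and Raissy do for hyperbolic maps. The simplification comes from measuring the steps with $\rho$, whose triangle inequality is classical \cite[Proposition 5.1.2]{Ru}. The estimate for the tail of the series is then the Kor\'anyi condition itself, so the second stage disappears. The same series bounds the increments of $1/\rho(Z_n,p)$, which gives $q\neq p$. Neither step depends on whether $p$ lies in the ball or on the sphere, so one lemma serves both cases. Finally, for elliptic maps, the argument by contradiction in \cite{Os,AR} is replaced by a direct estimate, obtained by the device that Unkelbach \cite{Un} and Osserman \cite{Oss} used in the disk.

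Section 2 contains the proof. Its only outside ingredients are the Schwarz--Pick lemma, inequality \eqref{wolff}, and the automorphism that moves an interior fixed point to the origin. Section 3 contains examples.

\section{\bf Convergence of backward-iteration sequences}

We first recall two properties of $\rho$, with proofs. Let $X,Y,Z\in\overline{\B^N}$. Expanding the norm gives
\begin{equation}\label{basic}
\|X-Y\|^2+s(X)+s(Y)=2\rea\bigl(1-(X,Y)\bigr)\leq2\rho(X,Y)^2.
\end{equation}
Next, we have the identity
\[
1-(X,Z)=\bigl[1-(X,Y)\bigr]+\bigl[1-(Y,Z)\bigr]-\bigl[(X-Y,Z-Y)+s(Y)\bigr].
\]
The last bracket is the inner product of $(X-Y)\oplus\sqrt{s(Y)}$ and $(Z-Y)\oplus\sqrt{s(Y)}$ in $\C^{N+1}$. By Cauchy--Schwarz and \eqref{basic}, its modulus is at most $2\rho(X,Y)\rho(Y,Z)$. Hence
\begin{equation}\label{triangle}
\rho(X,Z)\leq\rho(X,Y)+\rho(Y,Z).
\end{equation}

Statements (1) and (2) of the theorem come from the next lemma, in which no map appears.

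\begin{lemma}\label{lem:main}
Let $p\in\overline{\B^N}$ and $0<\theta<1$. Suppose that a sequence $\{Z_n\}\subset\B^N$ satisfies
\[
d(Z_n,Z_{n+1})\leq a<1\qquad\text{and}\qquad h_p(Z_n)\leq\theta\,h_p(Z_{n+1})
\]
for all $n\geq0$. Then it converges to a point $q\in\partial\B^N\setminus\{p\}$ and lies in some $K(q,M)$.
\end{lemma}

\begin{proof}
Put $\rho_n=\rho(Z_n,p)\in(0,\sqrt2\,]$ and $\epsilon_n=h_p(Z_n)^{-1/2}$, so that
\[
s(Z_n)=\rho_n^4\,\epsilon_n^2,\qquad \epsilon_{n+1}\leq\sqrt\theta\,\epsilon_n.
\]
Let $A=(1-a^2)^{-1/4}$ and $C=A/(1-\sqrt\theta)$; then $A\sum_{j\geq n}\epsilon_j\leq C\epsilon_n$. By \eqref{triangle} and \eqref{dist},
\begin{equation}\label{step}
|\rho_n-\rho_{n+1}|\leq\rho(Z_n,Z_{n+1})\leq A\bigl(s(Z_n)s(Z_{n+1})\bigr)^{1/4}\leq A\,\rho_n\rho_{n+1}\,\epsilon_n.
\end{equation}
Division by $\rho_n\rho_{n+1}$ gives $|1/\rho_{n+1}-1/\rho_n|\leq A\epsilon_n$, and therefore
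\begin{equation}\label{away}
1/\rho_n\leq L:=1/\rho_0+C\epsilon_0\qquad\text{for all }n.
\end{equation}
Since $\rho_n\rho_{n+1}\leq2$, it also follows from \eqref{step} and \eqref{triangle} that
\begin{equation}\label{tail}
\rho(Z_n,Z_m)\leq2C\epsilon_n\qquad\text{for }m>n.
\end{equation}
By \eqref{basic}, the sequence is Cauchy in $\C^N$. Its limit $q$ lies on the sphere because $s(Z_n)\leq4\epsilon_n^2\to0$. By \eqref{away} we have $\rho(q,p)\geq1/L>0=\rho(q,q)$, so $q\neq p$. Letting $m\to\infty$ in \eqref{tail} and squaring, we obtain
\[
|1-(Z_n,q)|\leq4C^2\epsilon_n^2=\frac{4C^2s(Z_n)}{\rho_n^4}<8C^2L^4\,(1-\|Z_n\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (hyperbolic case)]
Here $c<1$ by definition, and \eqref{wolff} gives $h_p(Z_n)\leq c\,h_p(Z_{n+1})$. Lemma \ref{lem:main} yields (1) and (2).

To prove (3), write $s_n=s(Z_n)$. By \eqref{basic} and \eqref{dist},
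\[
(s_n+s_{n+1})^2\leq4\rho(Z_n,Z_{n+1})^4\leq\frac{4s_ns_{n+1}}{1-a^2}.
\]
This rearranges to $|s_n-s_{n+1}|\leq a(s_n+s_{n+1})$, so $s_n/s_{n+1}\leq\frac{1+a}{1-a}$. Take $W=Z_{n+1}$ in \eqref{SP} and let $n\to\infty$. We find that \eqref{julia} holds, with multiplier $\alpha\leq\frac{1+a}{1-a}$.

For the lower bound, apply \eqref{julia} along the radius ending at $q$. Together with \eqref{h}, it gives
\[
\frac{1-\|f(rq)\|}{2}\leq h_q(f(rq))\leq\alpha\,\frac{1-r}{1+r},\qquad 0<r<1.
\]
Since $\rho(\,\cdot\,,q)^4\leq h_q$, it follows that
\begin{equation}\label{radial}
\lim_{r\to1}f(rq)=q\qquad\text{and}\qquad\liminf_{r\to1}\frac{1-r}{1-\|f(rq)\|}\geq\frac1\alpha.
\end{equation}
Both $\rho(rq,p)$ and $\rho(f(rq),p)$ tend to $\rho(q,p)\neq0$. Hence, by \eqref{wolff},
\[
c\geq\frac{h_p(f(rq))}{h_p(rq)}=(1+o(1))\,\frac{1-r}{1-\|f(rq)\|}\qquad\text{as }r\to1,
\]
and $c\geq1/\alpha$.
\end{proof}

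For elliptic maps we need only a substitute for \eqref{wolff}. It is a form of the Unkelbach--Osserman inequality.

\begin{lemma}\label{lem:elliptic}
Suppose that a holomorphic map $f:\B^N\to\B^N$ fixes $0$ and is not unitary on any slice. Then the operator norm $\lambda=\|f'(0)\|$ is less than $1$, and with $\mu=\frac{1-\lambda}{1+\lambda}$ we have
\[
s(f(Z))\geq(1+\mu\|Z\|^2)\,s(Z),\qquad Z\in\B^N.
\]
\end{lemma}

\begin{proof}
For a unit vector $\zeta$, the map $g(z)=f(z\zeta)/z$ is holomorphic in $\D$, with $g(0)=f'(0)\zeta$. The Schwarz--Pick lemma gives $\|g\|\leq1$. If $g$ took a value $\eta$ of norm one, the maximum principle would force $(g,\eta)\equiv1$, hence $g\equiv\eta$, and $f$ would be unitary on a slice. Thus $g(\D)\subseteq\B^N$. Choosing $\zeta$ at which $f'(0)$ attains its norm, we see that $\lambda<1$.

For any $\zeta$ and $0\leq r<1$ we have $d(g(r),g(0))\leq r$. By \eqref{dist} and \eqref{h}, this gives
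\[
s(g(r))\geq(1-r^2)\,h_{g(r)}(g(0))\geq\mu(1-r^2).
\]
Therefore $s(f(r\zeta))=1-r^2+r^2s(g(r))\geq(1+\mu r^2)(1-r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (elliptic case)]
We may assume that $p=0$. Indeed, an automorphism $\varphi$ with $\varphi(p)=0$ is a homeomorphism of the closed ball, on which it satisfies
\[
1-(\varphi(Z),\varphi(W))=\frac{s(p)\,\bigl(1-(Z,W)\bigr)}{\bigl(1-(Z,p)\bigr)\bigl(1-(p,W)\bigr)}
\]
\cite[Theorems 2.2.2 and 2.2.5]{Ru}. So $\varphi$ changes $\rho$ and $s$ by factors bounded away from $0$ and $\infty$, and $h_{\varphi(q)}\circ\varphi$ is a constant multiple of $h_q$. Statements (1)--(3) are thus unaffected by conjugation.

Lemma \ref{lem:elliptic} gives $\|f(Z)\|\leq\|Z\|$ and
\[
\frac{1-\|Z\|}{1-\|f(Z)\|}\leq\frac{s(Z)}{s(f(Z))}\leq\frac1{1+\mu\|Z\|^2}.
\]
In particular $c\leq1/(1+\mu)=(1+\lambda)/2<1$.

Any finite set of points fits into a Kor\'anyi region with any given vertex, so we may discard initial terms and assume $Z_0\neq0$. Then $\|Z_n\|\geq\|Z_0\|$ for all $n$. Since $h_0=1/s$, the last display shows that Lemma \ref{lem:main} applies with $\theta=1/(1+\mu\|Z_0\|^2)$. This proves (1) and (2).

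The proof of (3) given above, up to and including \eqref{radial}, used only the bounded step and the convergence $Z_n\to q$. It therefore applies here as well, and \eqref{radial} and \eqref{cell} give $c\geq1/\alpha$.
\end{proof}

\begin{remark}\label{rem:mult}
As is well known, $\alpha$ agrees with the dilatation coefficient
\[
\beta=\liminf_{Z\to q}\frac{1-\|f(Z)\|}{1-\|Z\|}.
\]
Indeed, $\beta\leq\alpha$ by \eqref{radial}. Conversely, choose $W_k\to q$ realizing $\beta$ and such that $f(W_k)$ converges, necessarily to a point $Y$ of the sphere. Then \eqref{SP} gives $h_Y\circ f\leq\beta h_q$. This forces $f(rq)\to Y$, so $Y=q$ and $\alpha\leq\beta$.
\end{remark}

\section{\bf Examples and open questions}

\subsection{Examples}
The first example shows that the constants in the elliptic case cannot be improved.

\begin{example}
Fix $0\leq\lambda<1$ and let $b(z)=z(z+\lambda)/(1+\lambda z)$, the extremal function of \cite{Oss}. Writing points of $\B^N$ as $(z,w)\in\C\times\C^{N-1}$, put $f(z,w)=(b(z),0)$. This map is elliptic, with $\|f'(0)\|=\lambda$. The function $b$ maps the interval $0<x<1$ onto itself, and there
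\[
1<\frac{1-b(x)}{1-x}=\frac{1+x}{1+\lambda x}\leq\frac2{1+\lambda}.
\]
It follows that $b(x)<x$ and $d(x,b(x))\leq\frac{x-b(x)}{1-b(x)}\leq\frac12$. Successive preimages in this interval thus give a backward-iteration sequence with bounded step that tends to $q=(1,0)$. Remark \ref{rem:mult} gives $\alpha\leq2/(1+\lambda)$, while we proved $\alpha\geq1/c\geq2/(1+\lambda)$. So the three numbers are equal.
\end{example}

\begin{example}
Lemma \ref{lem:main} fails for $\theta=1$. Identify $\D$ with the right half-plane and take the parabolic map $z\mapsto z+i$, for which $p=\infty$. The backward-iteration sequence $z_n=1-in$ has constant step, and $h_p$ is constant along it. It tends to $p$, and does so tangentially.
\end{example}

\subsection{Open questions}
The last example explains why our argument does not reach parabolic maps; their convergence problem, raised in \cite{Os}, was solved in \cite{AFGK}. The argument also leaves out maps that fix $0$ and are unitary on a slice, since Lemma \ref{lem:elliptic} fails for them. A related question is posed in \cite{AFGK}: for a non-expanding map of a Gromov hyperbolic space with bounded forward orbits and non-compact limit retract, must every escaping backward orbit with bounded step converge?

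\end{document}
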